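\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\X}{\bar{X}}
\newcommand{\nd}{\frac{n}{2}}
\newcommand{\kl}{\ker_{L^2}}

\begin{document}
\title[Harmonic forms of all degrees and all regularities]{Harmonic forms of all degrees and all boundary regularities on conformally compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubry and Guillarmou described the harmonic $k$-forms of class $C^m$ up to the boundary of a Poincar\'e-Einstein manifold of odd dimension $n+1$, for $0<k<\nd$ and $m\leq n-1$. We remove the Einstein condition, allow variable curvature at infinity, treat every degree, and find the exact regularity at which these spaces become finite dimensional. For Poincar\'e-Einstein manifolds with arbitrary obstruction tensor, we prove that harmonic forms of class $C^{m(n)}$ are smooth, with $m(n)$ depending only on $n$, and in the generic case we compute the finite dimensional spaces for all $k$ and $m$. In even dimension, where finite dimensionality fails for Einstein metrics, we prove it for generic metrics and $k\leq (n-3)/2$.
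\end{abstract}
\maketitle

\section{Introduction}

Let $\X$ be a compact connected manifold of dimension $n+1\geq 3$, with interior $X$ and non-empty boundary $M$. We call a smooth metric $g$ on $X$ \emph{conformally compact} if, in some collar $[0,\eps)_x\times M$,
\begin{equation}\label{metric}
g=\frac{dx^2+h_x}{\kappa^2x^2},\qquad 0<\kappa\in C^\infty(\X),\qquad h_x\in C^\infty+x^n\A .
\end{equation}
Here $h_x$ is a family of metrics on $M$ and $C^\infty$ means smooth up to $x=0$. The space $\A$ consists of the tensors which are smooth in $X$ and have an expansion $\sum_{j\geq0}\sum_{l=0}^{l(j)}x^j(\log x)^lu_{j,l}$, with smooth coefficients on $M$, that can be differentiated term by term. If $h_x\in C^\infty$ we say that $g$ is \emph{smoothly} conformally compact. Using Fermi coordinates, one sees that this covers all metrics $\rho^{-2}\bar g$ with $\bar g$ smooth on $\X$ and $\rho$ a boundary defining function. The sectional curvatures tend to $-\kappa_0^2$, where $\kappa_0:=\kappa|_M$ need not be constant.

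Logarithms are allowed in \eqref{metric} in order to include the \emph{Poincar\'e-Einstein} metrics, for which $\kappa=1$ and ${\rm Ric}(g)+ng=O(x^\infty)$. For these, when $n$ is even, the coefficient $\Ob$ of $x^n\log x$ in $h_x$ is the obstruction tensor of Fefferman and Graham \cite{FG}.

We study the spaces
\[K^k_m(\X):=\{\omega\in C^m(\X,\Lambda^k(\X));\ \Delta_k\omega=0\},\qquad m=0,1,\dots,\infty,\]
where $\Delta_k$ is the Hodge Laplacian of $g$. Aubry and Guillarmou \cite[Th.~1.1]{AG} proved the following for Poincar\'e-Einstein metrics with $n$ even and $0<k<\nd-1$. The space $K^k_m(\X)$ has infinite dimension if $m\leq n-2k$. If $n-2k+1\leq m\leq n-1$, it is an extension by $H^k(\X,M)$ of the finite dimensional joint kernel of the Branson-Gover operators $L_k,G_k$ of \cite{BG}. Larger $m$ are covered when $\Ob=0$. They also treat $k=0$, $m\leq n$, and treat $k=\nd-1$ under an additional H\"older condition.

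Our first result removes the Einstein condition, the restriction on the degree and the H\"older condition. Set
\[m_0:=n,\qquad m_k:=n-2k+1\ \textrm{ for }1\leq k\leq \tfrac n2,\qquad m_k:=0\ \textrm{ for }k>\tfrac n2 .\]
With $\bar\nabla$ any smooth connection on $\X$, define
\[K^k(\X):=\{\omega\in C^\infty(X,\Lambda^k(X));\ \Delta_k\omega=0,\ \bar\nabla^{m_k}\omega=o(|\log x|)\}.\]
This space contains $K^k_{m_k}(\X)$ and, if $m_k\geq1$, all harmonic forms of class $C^{m_k-1,1}$.

\begin{theo}\label{th1}
Let $(X^{n+1},g)$ be conformally compact with $n$ even, and let $0\leq k\leq n+1$.\\
\textbf{(i)} The space $K^k(\X)$ is finite dimensional. It equals $K^k_m(\X)$ for $m_k\leq m\leq n$, and for $m_k\leq m\leq\infty$ if $g$ is smoothly conformally compact. For $k\leq\nd$ the threshold is sharp: the harmonic $k$-forms with $\bar\nabla^{m_k}\omega=O(|\log x|)$ form an infinite dimensional space, which is contained in $K^k_m(\X)$ for all $m<m_k$.\\
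\textbf{(ii)} For $k<\nd$, pull-back to $M$ gives an exact sequence
\[0\to H^k(\X,M)\to K^k(\X)\to \mc{H}^k_L\to0,\]
where $\mc{H}^k_L$ is the space of smooth $k$-forms $a_0$ on $M$ such that
\begin{equation}\label{HkL}
L_ka_0=0,\qquad G_ka_0+\tfrac{1}{n-2k}\,\delta_{h_0}(\kappa_0^{-2}\mc{N}_ka_0)=0.
\end{equation}
Here $L_k,G_k$ are the differential operators and $\mc{N}_k$ is the Dirichlet-to-Neumann map of Definition \ref{defop}. The term containing $\mc{N}_k$ vanishes if $\kappa_0$ is locally constant.\\
\textbf{(iii)} For $k=\nd$, the forms in $K^k(\X)$ are closed and coclosed, and there is an exact sequence
\[0\to H^{\nd}(\X,M)\to K^{\nd}(\X)\to H^{\nd}(M)\to H^{\nd+1}(\X,M),\]
whose last arrow is the usual coboundary map.\\
\textbf{(iv)} For $k>\nd$, one has $K^k(\X)=\kl(\Delta_k)\simeq H^k(\X)$.
\end{theo}

For Poincar\'e-Einstein metrics, $\mc{H}^k_L$ is the space considered in \cite{AG,BG}. The non-local term in \eqref{HkL} cannot be dropped in general: in Section \ref{example} we give two manifolds which are isometric near infinity and have different spaces $\mc{H}^1_L$.

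The second result concerns $m>n$ for Poincar\'e-Einstein metrics. Each representative $e^{2\varphi}h_0$ of the conformal infinity determines a \emph{geodesic compactification} $\X_\varphi$, in which $g$ has the form \eqref{metric} with $\kappa=1$. Forms of class $C^n$ are the same for all $\varphi$, but higher regularity may depend on $\varphi$ when $\Ob\neq0$. We view $\Ob$ as an endomorphism through $h_0$ and write $J(\Ob)$ for its action on forms as a derivation. We call $\Ob$ \emph{nondegenerate} if, on a dense subset of $M$, $J(\Ob)$ is invertible on $j$-forms for $1\leq j\leq\nd-1$. This holds for a residual set of metrics $h_0$ (Lemma \ref{nondeg}).

\begin{theo}\label{th2}
Let $(X^{n+1},g)$ be Poincar\'e-Einstein with $n\geq4$ even.\\
\textbf{(i)} There is an integer $m(n)$, depending only on $n$, such that $K^k_{m(n)}(\X)=K^k_\infty(\X)$ for all $k$.\\
\textbf{(ii)} For $k\geq1$, every $\omega\in K^k(\X)$ has the form $a_0+x\,dx\wedge b_1+O(x^2)$, with $a_0,b_1$ forms on $M$. It belongs to $K^k_{n+1}(\X)$ if and only if $2k\,J(\Ob)b_1=\delta_{h_0}(J(\Ob)a_0)$.\\
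\textbf{(iii)} Assume that $\Ob$ is nondegenerate. Set $\nu_1:=2n$ and $\nu_k:=\max(n,2n-2k)$ for $k\geq2$. Then for all $\varphi$ in a dense open subset of $C^\infty(M)$ and all $k\geq1$,
\[K^k_m(\X_\varphi)\simeq\begin{cases}K^k(\X)& \textrm{if } m_k\leq m\leq n,\\ H^k(\X,M)&\textrm{if } n<m\leq \nu_k,\\ 0&\textrm{if } m>\nu_k,\end{cases}\]
while
\[K^0_m(\X_\varphi)\simeq\begin{cases}\ker L_0&\textrm{if } n\leq m\leq n+1,\\ H^0(M)&\textrm{if } n+1<m\leq 2n+1,\\ \rr&\textrm{if } m>2n+1.\end{cases}\]
\end{theo}

Thus the bound $m\leq n$ in Theorem \ref{th1} is optimal for $k\geq1$, and generically no non-zero harmonic form of positive degree is smooth up to the boundary. Chen, Kao and Lien \cite[Th.~1.1, Cor.~1.2]{CKL} recently proved that $\ker L_k=\ker d$ and $\ker d\cap\ker G_k\simeq H^k(M)$ for $k<\nd$ and $h_0$ in a dense open set. With their result, all the dimensions in (iii) are generically topological. Our proof of (i) is not effective, and we do not know the best value of $m(n)$.

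When $n$ is odd and $g$ is Poincar\'e-Einstein, $K^k_\infty(\X)$ is infinite dimensional for all $k<\nd$, by \cite[Prop.~3.1]{AG}. In degrees $k\leq(n-3)/2$ this behaviour turns out to be exceptional.

\begin{theo}\label{th3}
Let $n\geq3$ be odd and let $\bar g$ be a smooth metric on $\X$. For a residual set of boundary defining functions $\rho$, the metric $g=\rho^{-2}\bar g$ satisfies
\[\dim K^k(\X)\leq \dim H^k(\X,M)+\dim H^k(M),\qquad 0\leq k\leq \tfrac{n-3}{2},\]
and in these degrees $K^k_m(\X)$ is finite dimensional if and only if $m\geq m_k$. The same holds among the defining functions with $|d\rho|_{\bar g}=1$ on $M$.
\end{theo}

Reading boundary operators from logarithmic terms goes back to Graham and Zworski \cite{GZ} for functions and to \cite{AG} for forms. Later, Gover and Waldron \cite{GW} developed a formal boundary calculus without the Einstein condition. Boundary problems for forms on Poincar\'e-Einstein manifolds were studied further by Gover, Latini and Waldron \cite{GLW} and by Fischmann and Somberg \cite{FS}. The $L^2$ isomorphisms in Theorem \ref{th1} are due to Mazzeo \cite{Ma1} and Yeganefar \cite{Ye}. From \cite{AG} we take the scheme for solving the Dirichlet problem and the observation that its solutions are coclosed. We then work with a first order system for $\omega$ and $d\omega$, which requires neither evenness of $h_x$ nor a curvature condition.

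\section{Conformally compact manifolds and Laplacian on forms}

The parity of $n$ is arbitrary unless specified. For $k$-forms we always write
\[N:=n-2k,\qquad D:=x\pl_x .\]
We denote by $\Omega^k(M)$ the smooth $k$-forms on $M$, and by $(\cdot,\cdot)$ and $\delta_0$ the $L^2$ product and codifferential of $h_0$. Estimates such as $\omega=O(x^s)$ refer to a smooth metric on $\X$, so they mean $|\omega|_g=O(x^{s+k})$.

\subsection{$L^2$ harmonic forms}
The metric $g$ is complete, so $L^2$ harmonic forms are closed and coclosed. It has bounded geometry. By interior elliptic estimates, if $\omega$ is harmonic and $|\omega|_g$ is $O(x^s)$ or $o(x^s)$, the same holds for $|d\omega|_g$ and $|\delta_g\omega|_g$.

\begin{theo}[{\bf Mazzeo, Yeganefar}]\label{L2}
For $k<\nd$, zero is not in the essential spectrum of $\Delta_k$. One has $\kl(\Delta_k)\simeq H^k(\X,M)$ for $k\leq\nd$, and $\kl(\Delta_k)\simeq H^k(\X)$ for $k\geq\nd+1$.
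\end{theo}

This is proved in \cite{Ma1}, and in \cite{Ye} for $k=\nd,\nd+1$; see also \cite{Ca}. These properties are quasi-isometry invariants, so they hold for all the metrics \eqref{metric}. In particular, if $k<\nd$, the equation $\Delta_ku=f$ has an $L^2$ solution for every $f\in L^2$ orthogonal to $\kl(\Delta_k)$.

\subsection{The operators $d$ and $\delta_g$}
In the collar, write $\omega=a+dx\wedge b$, where $a,b$ are $x$-dependent forms on $M$. Define positive symmetric endomorphisms $S_k(x)$ of $\Lambda^k(M)$ and $T_k(x)$ of $\Lambda^{k-1}(M)$ by
\[\kappa^{-N-1}\langle u,v\rangle_{h_x}{\rm dvol}_{h_x}=\langle S_ku,v\rangle_{h_0}{\rm dvol}_{h_0},\qquad T_k:=\kappa^2S_{k-1}.\]
They belong to $C^\infty+x^n\A$ and both equal $\kappa_0^{-N-1}$ at $x=0$. The squared $L^2$ norm in the collar is
\begin{equation}\label{norm}
\int x^{-N-1}\big((S_ka,a)+(T_kb,b)\big)dx .
\end{equation}
We have $d\omega=da+dx\wedge(\pl_xa-db)$, and taking adjoints gives
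\begin{equation}\label{delta}
\delta_g\omega=xS_{k-1}^{-1}\big(x\delta_0S_ka-(D-N-1)T_kb\big)-dx\wedge x^2T_{k-1}^{-1}\delta_0T_kb .
\end{equation}
If $u$ is a $(k-1)$-form with tangential part $u^t$, Green's formula reads
\begin{equation}\label{green}
\int_{x\geq\eps}\big(\langle du,\omega\rangle_g-\langle u,\delta_g\omega\rangle_g\big){\rm dvol}_g=-\eps^{-N-1}(T_kb,u^t)|_{x=\eps}.
\end{equation}
The right-hand side tends to $0$ whenever $|u|_g|\omega|_g=o(x^n)$.

Put $p:=T_kb$ and $q:=T_{k+1}(\pl_xa-db)$. A form is harmonic and coclosed exactly when $\delta_g\omega=0$ and $\delta_gd\omega=0$. In the collar this is the system
\begin{align}
\pl_xa&=d(T_k^{-1}p)+T_{k+1}^{-1}q,\label{S1}\\
(D-N-1)p&=x\,\delta_0S_ka,\qquad\quad \delta_0p=0,\label{S2}\\
(D-N+1)q&=x\,\delta_0S_{k+1}da,\qquad \delta_0q=0.\label{S3}
\end{align}
The form is closed when $da=0$ and $q=0$.

\subsection{Indicial equation}
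Composing the formulas for $d$ and $\delta_g$, we get
\begin{equation}\label{indicial}
\Delta_k\binom ab=-\kappa_0^2\binom{D(D-N)a}{(D+1)(D-N-1)b}+xR\binom ab,
\end{equation}
where $R$ is a differential operator in $D$ and the derivatives $\pl_y$ along $M$, with coefficients in $\A$. On $x^j\rr[\log x]$, the operator $D-s$ is bijective and preserves the degree in $\log x$ if $j\neq s$. If $j=s$, it is onto and lowers that degree by one.

\section{The Dirichlet problem}

\subsection{The case $k<\nd$}
For smoothly conformally compact metrics, the next lemma is part of the theory of \cite{Ma1}. We give a proof that covers \eqref{metric}.

\begin{lem}\label{phg}
Let $k<\nd$, and let $u\in L^2$ be a $k$-form with $f:=\Delta_ku\in x^{N+1}\A$. Then $u\in x^Nv+x^{N+1}\A$ for some $v\in\Omega^k(M)$. In particular $|u|_g$, $|du|_g$ and $|\delta_gu|_g$ are $O(x^{n-k})$.
\end{lem}
\textsl{Proof}: Let $W^2$ be the Sobolev space of order $2$ of $(X,g)$; it contains $u$. By Theorem \ref{L2} there is a compact set $Y\subset X$ such that
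\[\|w\|_{W^2}\leq C\big(\|\Delta_kw\|_{L^2}+\|w\|_{L^2(Y)}\big),\qquad w\in W^2.\]
Let $V$ be a smooth vector field on $\X$ tangent to $M$, with flow $\psi_t$. Iterated Lie derivatives of $g$ along such fields are bounded with respect to $g$, together with their covariant derivatives. Hence $t^{-1}(\Delta_g-\Delta_{\psi_t^*g})$ is bounded from $W^2$ to $L^2$, uniformly for small $t$. Iterated commutators of $\Delta_k$ with such Lie derivatives are also bounded from $W^2$ to $L^2$. The form $w=t^{-1}(\psi_t^*u-u)$ satisfies
\[\Delta_gw=t^{-1}(\psi_t^*f-f)+t^{-1}(\Delta_g-\Delta_{\psi_t^*g})\psi_t^*u,\]
so it is bounded in $W^2$, and $\mc{L}_Vu\in W^2$. All iterated Lie derivatives of $f$ are in $L^2$. We can therefore repeat the argument with $\Delta_k\mc{L}_Vu=\mc{L}_Vf+[\Delta_k,\mc{L}_V]u$, and by induction all iterated Lie derivatives of $u$ are in $W^2$. By \eqref{norm} and Sobolev embedding in the variables $(\log x,y)$, all $D^j\pl_y^\alpha u$ are $O(x^{N/2})$.

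Suppose that $u$ is the sum of an element of $\A$ and a remainder which is $O(x^s)$ with all its $D,\pl_y$ derivatives. Then $xRu$ has the same property with any exponent less than $s+1$. Integrating the Euler equations in \eqref{indicial} gives this property for $u$. Iterating, we obtain $u\in\A$. The only indicial roots larger than $N/2$ are $N$ for $a$ and $N+1$ for $b$. Since $f\in x^{N+1}\A$, the expansion begins as stated.
\qed

\begin{lem}\label{unique}
\textbf{(i)} If $k<\nd$, a harmonic $k$-form with $\omega=o(1)$ belongs to $\kl(\Delta_k)$.\\
\textbf{(ii)} If $k\leq\nd$, a harmonic $k$-form with $\omega=O(1)$ is coclosed.
\end{lem}
\textsl{Proof}: (i) Let $f$ be smooth, compactly supported and orthogonal to $\kl(\Delta_k)$, and solve $\Delta_ku=f$ in $L^2$. The $g$-norms of $\omega,d\omega,\delta_g\omega$ are $o(x^k)$. Lemma \ref{phg} and \eqref{green} give $\langle\omega,f\rangle_{L^2}=\langle\Delta_k\omega,u\rangle_{L^2}=0$. As a functional on test forms, $\omega$ thus vanishes on the common kernel of a finite basis of $\kl(\Delta_k)$, so it is a linear combination of that basis.

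(ii) The $(k-1)$-form $\delta_g\omega$ is harmonic and $|\delta_g\omega|_g=O(x^k)$, so it is in $L^2$ by (i). It is then closed, and $|\delta_g\omega|_g=O(x^{n-k+1})$ by Lemma \ref{phg}. Formula \eqref{green} with $u=\delta_g\omega$ gives $\delta_g\omega=0$.
\qed

\begin{prop}\label{poisson}
For $k<\nd$ and $a_0\in\Omega^k(M)$, there is a harmonic form $\Phi(a_0)\in a_0+x\A$. It is coclosed, and unique modulo $\kl(\Delta_k)$.
\end{prop}
\textsl{Proof}: Solve \eqref{indicial} order by order and apply Borel's lemma. This gives $\omega_\infty\in a_0+x\A$ such that $f=\Delta_k\omega_\infty$ vanishes to infinite order. The $g$-norms of $d\omega_\infty$ and $\delta_g\omega_\infty$ are $o(x^k)$, so $f$ is orthogonal to $\kl(\Delta_k)$ by Lemma \ref{phg} and \eqref{green}. Subtract from $\omega_\infty$ an $L^2$ solution of $\Delta_ku=f$, and apply Lemmas \ref{phg} and \ref{unique}.
\qed

\subsection{The case $k=\nd$}
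Here $\Delta_k$ is not Fredholm, so we work one degree lower.

\begin{prop}\label{middle}
Let $k=\nd$. Let $\eta$ be a smooth closed $k$-form on $\X$ which near $M$ is the pull-back of a form $a_0\in\Omega^k(M)$ with $\delta_0(\kappa_0^{-1}a_0)=0$. Then there is $\beta\in x^2\A$ such that $\eta-d\beta\in a_0+x\A$ is coclosed. Moreover $\kl(\Delta_k)\subset x\A$.
\end{prop}
\textsl{Proof}: By \eqref{delta} we have $\delta_g\eta\in x^3\A$. This form is orthogonal to $\kl(\Delta_{k-1})$ by \eqref{green}, since $\eta$ has no normal part near $M$. Let $\beta\in L^2$ solve $\Delta_{k-1}\beta=\delta_g\eta$. By Lemma \ref{phg}, $\beta\in x^2\A$. The form $\delta_g\beta$ is harmonic and $L^2$, hence closed. Therefore $\delta_gd\beta=\delta_g\eta$.

If $\eta$ has compact support in $X$, then $\eta-d\beta\in x\A$ is an $L^2$ harmonic form. If it vanishes, then by Stokes' formula $\eta$ pairs trivially with all closed $(n+1-k)$-forms on $\X$ with values in the orientation bundle. By duality, $[\eta]=0$ in $H^k(\X,M)$. A basis of $H^k(\X,M)$ thus yields independent elements of $\kl(\Delta_k)\cap x\A$, and they span $\kl(\Delta_k)$ by Theorem \ref{L2}.
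\qed

\section{The boundary operators}

\subsection{Definitions}
Write $u_j$ or $[u]_j$ for the coefficient of $x^j$ in an expansion. For power series, \eqref{S1}--\eqref{S3} give
\begin{equation}\label{rec}
\begin{gathered}
(j+1)a_{j+1}=[d(T_k^{-1}p)+T_{k+1}^{-1}q]_j,\\
(j-N-1)p_j=\delta_0[S_ka]_{j-1},\qquad (j-N+1)q_j=\delta_0[S_{k+1}da]_{j-1}.
\end{gathered}
\end{equation}
If $N\geq2$, these relations express $q_0,\dots,q_{N-2}$, $a_1,\dots,a_{N-1}$ and $p_0,\dots,p_N$ as differential operators applied to $a_0$. They determine $a_N$ once $q_{N-1}$ is chosen. Note that $p_0$, $q_0$ and $a_1$ vanish.

\begin{defi}\label{defop}
Let $1\leq k\leq\nd$. If $N\geq2$, set $Q_ka_0:=[S_ka]_N$, computed with $q_{N-1}=0$. If $N\leq1$, set $Q_k:=[S_k]_N$. Define $G_k:=\delta_0Q_k$ and $G_0:=0$. For $0\leq k\leq\nd-1$, set $L_k:=G_{k+1}d$, and let $\mc{N}_ka_0$ be the coefficient $q_{N-1}$ of the form $\Phi(a_0)$.
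\end{defi}

The map $\mc{N}_k$ is well defined because $L^2$ harmonic forms are closed. By \eqref{S3}, $\delta_0\mc{N}_k=0$. If $a_0$ is closed and $q_{N-1}=0$, all the $q_j$ and $da_j$ above vanish, so on closed forms $Q_ka_0=[S_ka]_N$ is computed with $q=0$, for every $N\geq0$. In general, the pair $(da,q)$ satisfies the recursion for closed forms of degree $k+1$. Since $S_kT_{k+1}^{-1}=\kappa^{-2}$, we obtain for $N\geq2$ and arbitrary $q_{N-1}$
\begin{equation}\label{reson}
\delta_0[S_{k+1}da]_{N-2}=L_ka_0,\qquad \delta_0[S_ka]_N=G_ka_0+\tfrac1N\delta_0(\kappa_0^{-2}q_{N-1}).
\end{equation}

\subsection{Analytical properties}

\begin{lem}\label{analytic}
Let $1\leq k\leq\nd$.\\
\textbf{(i)} If $n$ is even, then $\ker d\cap\ker G_k$ is finite dimensional, and a distributional $k$-form $a_0$ is smooth as soon as $da_0$ and $G_ka_0$ are.\\
\textbf{(ii)} For any $n$, the operator $Q_k$ has order at most $N$ and is symmetric on closed forms.
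\end{lem}
\textsl{Proof}: By induction, $a_j$ and $p_j$ have order at most $j$ in $a_0$, and $q_j$ has order at most $j+1$. In particular $Q_k$ has order at most $N$.

(i) To compute the parts of top order, we may replace the $S$ and $T$ by their scalar values at $x=0$ and commute these with derivatives. Since $\delta_0q_j=0$, we get, modulo lower order terms,
\[\delta_0a_{j+2}\equiv\frac{\delta_0d\,\delta_0a_j}{(j+2)(j-N)}\quad(j\leq N-2),\qquad G_k\equiv c\,\kappa_0^{-N-1}(\delta_0d)^{N/2}\delta_0,\]
with $c\neq0$. Hence $(\delta_0d)^{N/2+1}+c^{-1}\kappa_0^{N+1}dG_k$ is elliptic, with principal symbol $|\xi|^{N+2}$. Both assertions follow.

(ii) Let $a_0,\tilde a_0$ be closed. Let $a,\tilde a$ and $p=T_kb$, $\tilde p=T_k\tilde b$ be the corresponding series, taken modulo $x^{N+1}$. With $\tilde\beta:=\int_0^x\tilde b$, we have $\tilde a=\tilde a_0+d\tilde\beta$ and
\[(D-N-1)(p,\tilde\beta)=x\big((S_ka,d\tilde\beta)+(p,\tilde b)\big)\mod x^{N+2}.\]
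The left-hand side has no $x^{N+1}$ term. Therefore $(Q_ka_0,\tilde a_0)=[(S_ka,\tilde a)+(T_kb,\tilde b)]_N$, which is symmetric.
\qed

\subsection{Logarithmic terms}
We first show that regularity forces the expressions \eqref{reson} to vanish, without assuming that $\omega$ has an expansion to all orders.

\begin{lem}\label{taylor}
Let $1\leq k\leq\nd$ and $\omega\in K^k(\X)$. Then $\omega$ is coclosed and of class $C^{N,1/2}$ on $\X$. As distributions on $M$, its Taylor coefficients satisfy $(j-N-1)p_j=\delta_0[S_ka]_{j-1}$ for $0\leq j\leq N$, and $\delta_0[S_ka]_N=0$. In particular $b|_M=0$.
\end{lem}
\textsl{Proof}: The H\"older regularity follows by integrating the bound on $\bar\nabla^{N+1}\omega$, and $\omega$ is coclosed by Lemma \ref{unique}. Since $N+1\leq n-1$, the endomorphisms $S_k,T_k$ are of class $C^{N+1}$. Put $\tilde p:=p-\sum_{j\leq N}x^jp_j$. By Taylor's formula, $\tilde p$ and $D\tilde p$ are $o(x^{N+1}|\log x|)$, while $S_ka=\sum_{j\leq N}x^j[S_ka]_j+O(x^{N+1/2})$.

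Pair \eqref{S2} with $\psi\in\Omega^{k-1}(M)$. The terms of order at most $N$ give the recursion, and what remains is
\[\pl_x\big(x^{-N-1}(\tilde p,\psi)\big)=x^{-1}([S_ka]_N,d\psi)+O(x^{-1/2}).\]
Thus $x^{-N-1}(\tilde p,\psi)=([S_ka]_N,d\psi)\log x+O(1)$. The left-hand side is $o(|\log x|)$, so the coefficient of $\log x$ is zero.
\qed

\begin{cor}\label{necessary}
Let $k\leq\nd$ and $\omega\in K^k(\X)$. If $\omega$ is closed, then $da_0=0$ and $G_ka_0=0$. If $N\geq2$, then $d\omega\in K^{k+1}(\X)$, $q|_M=0$ and $L_ka_0=0$; if also $k\geq1$, then $G_ka_0+\frac1N\delta_0(\kappa_0^{-2}q_{N-1})=0$.
\end{cor}
\textsl{Proof}: For $N\geq2$ we have $m_{k+1}\leq m_k-1$, so $d\omega\in K^{k+1}(\X)$. Apply Lemma \ref{taylor} to $\omega$ if $k\geq1$, and to $d\omega$ if $N\geq2$. Together with the Taylor expansion of \eqref{S1}, this gives \eqref{rec} in the required range and the vanishing of the left-hand sides of \eqref{reson}. For closed $\omega$, use the recursion with $q=0$.
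\qed\\

For the converse, we call an element of $\A$ \emph{regular to order $j$} if its terms of order at most $j$ contain no logarithm. This is equivalent to being of class $C^j$.

\begin{lem}\label{sufficient}
Let $\omega\in\A$ be a coclosed harmonic $k$-form with $a\in a_0+x\A$. Assume that $N\neq-1$, and that $\omega$ is closed if $N\leq1$.\\
\textbf{(i)} If $\omega$ is closed and $1\leq k\leq\nd$, then $\omega\in C^\infty+x^{N+1}\log(x)\,C^\infty+x^{N+2}\A$.\\
\textbf{(ii)} Suppose that $L_ka_0=0$ if $N\geq2$, and that $\delta_0[S_ka]_N=0$ if $N\geq0$. Then $p$ and $b$ are regular to order $n$, and $a$ is regular to order $n+1$. If $g$ is smoothly conformally compact, $\omega$ is smooth on $\X$.\\
\textbf{(iii)} Suppose that $\omega$ is closed and $a_0=0$. If $N\geq0$, then $p\in x^{N+1}\gamma+x^{N+2}\A$ for some coclosed $\gamma\in\Omega^{k-1}(M)$, and $a\in x^{N+2}\A$. If $\gamma=0$, or if $N<0$, then $\omega=O(x^\infty)$.
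\end{lem}
\textsl{Proof}: At order $0$, \eqref{S2} and \eqref{S3} give $p,q\in x\A$. Hence $a\in a_0+x^2\A$. Suppose that $p,q$ are regular to order $j-1$ and $a$ is regular to order $j$, with $1\leq j\leq n$. The $S$ and $T$ are regular to order $n-1$, so the right-hand sides of \eqref{S2} and \eqref{S3} are regular to order $j$. It follows that $p,q$ are regular to order $j$, with two possible exceptions:
\begin{equation}\label{logs}
x^{N-1}\log(x)\,L_ka_0\ \textrm{ in }q,\qquad x^{N+1}\log(x)\,\delta_0[S_ka]_N\ \textrm{ in }p .
\end{equation}
When no such term occurs, $T_k^{-1}p$ and $T_{k+1}^{-1}q$ are regular to order $j$, because $p,q\in x\A$. Then \eqref{S1} shows that $a$ is regular to order $j+1$. If $h_x$ is smooth, this induction continues for all $j$. This proves (i) and (ii).

In case (iii), $p\in x^j\A$ implies $a\in x^{j+1}\A$. By \eqref{S2}, this in turn implies $p\in x^{j+1}\A$, unless $j=N+1$, when a term $x^{N+1}\gamma$ may occur. Finally $\delta_0p=0$ gives $\delta_0\gamma=0$.
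\qed\\

\noindent\textbf{Remark}: for Poincar\'e-Einstein metrics, \cite[Th.~1.2]{AG} identifies the first logarithmic coefficients of $\Phi(a_0)$ with non-zero multiples of the Branson-Gover operators. By \eqref{reson} and \eqref{logs}, the space \eqref{HkL} is then their joint kernel.

\section{The Poincar\'e-Einstein case}

In this section $g$ is Poincar\'e-Einstein and $n\geq4$ is even. Thus $\kappa=1$ and $T_k=S_{k-1}$.

\subsection{The expansion of the metric}\label{expansion}
We recall the following from \cite[Ch.~3--4]{FG} and \cite{GH}. With $P$ the Schouten tensor of $h_0$,
\[h_x=h_0-x^2P+\dots+x^n\log(x)\,\Ob+x^nh_n\mod x^{n+1}\A .\]
The tensor $\Ob$ is trace free and divergence free. Its leading part is a non-zero multiple of $\Delta^{n/2-2}\nabla^k\nabla^lW_{ikjl}$, where $W$ is the Weyl tensor. The Einstein equations determine the whole expansion recursively from $h_0$ and $h_n$. In coordinates, each coefficient is a universal polynomial in $(\det h_0)^{-1}$, $h_0$, $h_n$ and their derivatives.

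Since $\Ob$ is trace free, the first logarithmic term of $S_j$ is $-x^n\log(x)J(\Ob)$. It vanishes for $S_0=\mu:={\rm dvol}_{h_x}/{\rm dvol}_{h_0}$. The $dx^2$ component of the Einstein equation is
\[D(D-2)\log\mu=-\tfrac14{\rm tr}\big((h_x^{-1}Dh_x)^2\big)+O(x^\infty).\]
The first logarithmic term on the right is $n\,x^{n+2}\log(x)\langle P,\Ob\rangle$. Hence that of $\mu$ is
\begin{equation}\label{mu}
\tfrac{1}{n+2}\,x^{n+2}\log(x)\langle P,\Ob\rangle .
\end{equation}

Let $\hat h_0=e^{2\varphi}h_0$. The compactification $\X_\varphi$ has coordinates $\hat x=e^\phi x$ and $\hat y$, where $\phi|_M=\varphi$, $\hat y|_M=y$ and
\[2\pl_x\phi+x|d\phi|^2_{x^2g}=0,\qquad \pl_x\hat y+x\langle d\phi,d\hat y\rangle_{x^2g}=0 .\]
These functions belong to $\A$, and $g$ is again Poincar\'e-Einstein in the new coordinates; see \cite[Sec.~2.1]{AG}, the last step of the proof of \cite[Th.~A]{CDLS}, and \cite[Lem.~2.1]{Mar}. In both equations $h_x$ is multiplied by $x$, so $\phi$ and $\hat y$ are regular to order $n+1$. Forms of class $C^n$ are therefore the same on $\X$ and on $\X_\varphi$. We also have
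\begin{equation}\label{change}
\pl_{\hat x}=e^{-\varphi}(\pl_x+x\nabla\varphi)+O(x^2),\qquad \hat{\Ob}=e^{-n\varphi}\Ob\ \textrm{ as endomorphisms}.
\end{equation}

\begin{lem}\label{nondeg}
The tensor $\Ob$ is nondegenerate for a residual set of metrics $h_0$.
\end{lem}
\textsl{Proof}: Fix $y\in M$. In normal coordinates at $y$, add to $h_0$ a small homogeneous polynomial tensor of degree $n$, cut off away from $y$. This changes $\Ob(y)$ by a linear function of the polynomial, given by the leading part of $\Ob$. That linear map is non-zero and $O(n)$-equivariant, so it is onto the irreducible space of trace free symmetric tensors. The eigenvalues of $J(\Ob)$ on $j$-forms are sums of $j$ eigenvalues of $\Ob$. Thus invertibility at $y$ for $1\leq j\leq\nd-1$ is an open and dense condition on $h_0$. Now let $y$ run through a countable dense set.
\qed

\subsection{The first logarithmic terms and their conformal change}

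\begin{lem}\label{firstlog}
Let $k\geq1$ and let $\omega$ be as in Lemma \ref{sufficient}(ii).\\
\textbf{(i)} The form $\omega$ is of class $C^{n+1}$ if and only if
\[\Theta\omega:=J(\Ob)b_1-\tfrac1{2k}\delta_0(J(\Ob)a_0)=0.\]
\textbf{(ii)} Let $\omega\in\kl(\Delta_k)$ with $k<\nd$, and let $\gamma$ be as in Lemma \ref{sufficient}(iii). Then $\omega$ is of class $C^{\nu_k}$. For $k\geq2$, it is of class $C^{\nu_k+1}$ if and only if $J(\Ob)\gamma=0$. For $k=1$, it is of class $C^{\nu_1+1}$ if and only if
\[\Psi\gamma:=\delta_0(\Ob d\gamma)+n\langle P,\Ob\rangle\gamma=0.\]
\textbf{(iii)} The corresponding quantities on $\X_\varphi$ are
\[\begin{gathered}
\hat\Theta\omega=e^{-(n+2)\varphi}\big(\Theta\omega-i_{\Ob\nabla\varphi}a_0\big),\\
\hat\Psi\hat\gamma=e^{-(2n+2)\varphi}\big(\Psi\gamma+2(n+1)\Ob(d\varphi,d\gamma)-n(n+1)\gamma\,\Ob(d\varphi,d\varphi)\big).
\end{gathered}\]
\end{lem}
\textsl{Proof}: (i) The first logarithmic term of $S_ka$ is $-x^n\log(x)J(\Ob)a_0$. Since $n-N=2k$, equation \eqref{S2} shows that the first one of $p$ is $-\frac1{2k}x^{n+1}\log(x)\delta_0(J(\Ob)a_0)$. That of $b=S_{k-1}^{-1}p$ is then $x^{n+1}\log(x)\Theta\omega$, while $a$ is regular to order $n+1$.

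(ii) The leading terms of $p$ and $a$ are $x^{N+1}\gamma$ and $x^{N+2}d\gamma/(N+2)$. The logarithms of the metric therefore enter $S_{k-1}^{-1}p$ at order $N+n+1$, and enter $xS_ka$ at order $N+n+3$. The induction of Lemma \ref{sufficient} now shows that $b$, $a$ and $p$ are regular to orders $N+n$, $N+n+1$ and $N+n+2$ respectively. The first logarithmic term of $b$ is $x^{N+n+1}\log(x)J(\Ob)\gamma$. Since $N+n=2n-2k$, this settles the case $k\geq2$.

If $k=1$, then $b=\mu^{-1}p$. By \eqref{mu}, $b$ is regular to order $2n$, and so $a$ is regular to order $2n+1$. By \eqref{S2}, the first logarithmic term of $p$ is $-\frac{1}{n(n+2)}x^{2n+1}\log(x)\delta_0(\Ob d\gamma)$. Using \eqref{mu} again, that of $b$ is $-\frac1{n(n+2)}x^{2n+1}\log(x)\Psi\gamma$.

(iii) The form $a_0$ is unchanged. Contracting $\omega$ with \eqref{change} gives $\hat b_1=e^{-2\varphi}(b_1+i_{\nabla\varphi}a_0)$ and, for $k=1$, $\hat\gamma=e^{-n\varphi}\gamma$. On $k$-forms, $\hat\delta_0=e^{-2\varphi}(\delta_0-N\,i_{\nabla\varphi})$. Hence
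\[e^{(n+2)\varphi}\hat\Theta\omega=\Theta\omega+J(\Ob)i_{\nabla\varphi}a_0-i_{\nabla\varphi}J(\Ob)a_0,\]
which is the first formula. With $w:=\Ob(d\gamma-n\gamma\,d\varphi)$, we have similarly
\[e^{(2n+2)\varphi}\hat\Psi\hat\gamma=\delta_0w+(n+2)w(\nabla\varphi)+n\gamma\langle P-\nabla^2\varphi+d\varphi\otimes d\varphi,\Ob\rangle .\]
As $\Ob$ is divergence free, $\delta_0w=\delta_0(\Ob d\gamma)+n\Ob(d\varphi,d\gamma)+n\gamma\langle\nabla^2\varphi,\Ob\rangle$. The Hessian terms cancel, and the second formula follows.
\qed

\subsection{Unique continuation}
The next lemma is a version of Mazzeo's unique continuation at infinity \cite{Ma2}. Since $h_x$ is not smooth, we give a proof, using a Carleman estimate in the style of Agmon and Nirenberg \cite{AN}.

\begin{lem}\label{ucp}
A closed and coclosed form $\omega\in\A$ with $\omega=O(x^\infty)$ is zero.
\end{lem}
\textsl{Proof}: Let $\mc{D}_x=d+\delta_{h_x}$, acting on forms of all degrees on $M$. The system \eqref{S1}, \eqref{S2} gives $\pl_xa=\mc{D}_xb$ and $\pl_xb=\mc{D}_xa+O(x^{-1})b$. Let $S=\bigoplus_jS_j$ and $v=(S^{1/2}a,S^{1/2}b)$. With norms taken in $L^2(M,h_0)$, and a prime for $\pl_x$,
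\[\|v'-Ev\|\leq C_0x^{-1}\|v\|,\qquad E:=\begin{pmatrix}0&1\\1&0\end{pmatrix}S^{1/2}\mc{D}_xS^{-1/2}.\]
The operators $E$ are symmetric, elliptic of order one, and $C^1$ in $x$ up to $0$. Hence $\|E'w\|\leq C(\|Ew\|+\|w\|)$.

Let $\chi(x)$ be supported in $[0,\eps_0)$ and equal to $1$ on $[0,\eps_0/2]$. For $\tau\geq1$, put $w=x^{-\tau}\chi v$ and $B=E-\tau/x$. Integrating by parts in $x$,
\[\int\|w'-Bw\|^2=\int\Big(\|w'\|^2+\|Bw\|^2+\tau x^{-2}\|w\|^2+(E'w,w)\Big).\]
We have $|(E'w,w)|\leq\|Bw\|^2+C_1\tau x^{-1}\|w\|^2$, with $C_1$ independent of $\tau$. Choose $\eps_0\leq1/(2C_1)$. Since $w'-Bw=x^{-\tau}(\pl_x-E)(\chi v)$, we obtain
\[\Big(\frac\tau2-2C_0^2\Big)\int x^{-2\tau-2}\|\chi v\|^2\leq2\int x^{-2\tau}\|\chi'v\|^2 .\]
Letting $\tau\to\infty$ shows that $v=0$ for $x<\eps_0/4$. By interior unique continuation for harmonic forms, $\omega=0$ on the connected manifold $X$.
\qed

\section{Proof of the main results}

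\textsl{Proof of Theorem \ref{th1}}: For $k\leq\nd$ we have $\kl(\Delta_k)\subset x\A$, by Lemma \ref{phg} and Proposition \ref{middle}. By Lemma \ref{sufficient}(iii) and (ii), these forms lie in $K^k(\X)$. With Theorem \ref{L2}, this defines the injections in (ii) and (iii). We shall show in each degree that every element of $K^k(\X)$ satisfies the hypotheses of Lemma \ref{sufficient}(ii). This gives the equalities $K^k(\X)=K^k_m(\X)$ stated in (i).

\emph{Degrees $k>\nd$.} By \eqref{norm}, $K^k(\X)\subset\kl(\Delta_k)$. Conversely, let $\omega\in\kl(\Delta_k)$. After passing to an orientation cover if necessary, $\omega=\star_g\alpha$, where $\alpha$ is an $L^2$ harmonic form of degree $k'=n+1-k\leq\nd$. With $N'=n-2k'$, we have $\star_g\alpha=(\kappa x)^{-N'-1}\star_{dx^2+h_x}\alpha$. Lemma \ref{sufficient}(iii), applied to $\alpha$, shows that $\omega\in a_0+x\A$ for some $a_0\in\Omega^k(M)$. Since $N\leq-2$, Lemma \ref{sufficient}(ii) applies to $\omega$. This proves (iv).

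\emph{Degree $k=\nd$.} Let $\omega\in K^k(\X)$. It is coclosed, so $\delta_gd\omega=0$. Since $|\omega|_g|d\omega|_g=O(x^{n+1}|\log x|)$, Green's formula gives $d\omega=0$. By Corollary \ref{necessary},
\[da_0=0,\qquad\delta_0(\kappa_0^{-1}a_0)=0.\]
By Hodge theory with the weight $\kappa_0^{-1}$, the solutions of these equations are smooth, and each class in $H^k(M)$ contains exactly one. The form $a_0$ is the limit of the restrictions of $\omega$ to $\{x=\eps\}$, so its class lies in the image of $H^k(\X)\to H^k(M)$.

Conversely, let $a_0$ be a solution whose class lies in that image. It has a closed extension $\eta$ as in Proposition \ref{middle}, which yields a closed and coclosed form $\omega'\in a_0+x\A$. This form satisfies the hypotheses of Lemma \ref{sufficient}(ii), so $\omega'\in K^k(\X)$. If $\omega\in K^k(\X)$ has the same boundary value, then $\omega-\omega'=O(x^{1/2})$ by Lemma \ref{taylor}, and so $\omega-\omega'\in\kl(\Delta_k)$ by \eqref{norm}. The image of $H^k(\X)\to H^k(M)$ is the kernel of the coboundary map, and (iii) follows.

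\emph{Degrees $k<\nd$.} Let $\omega\in K^k(\X)$. If $a_0$ is smooth, then $\omega-\Phi(a_0)=o(1)$, because $b|_M=0$. By Lemma \ref{unique}, $\omega=\Phi(a_0)$ modulo $\kl(\Delta_k)$, and in particular $\omega\in\A$. We now show that $a_0$ is always smooth.

If $\omega$ is closed, either $k=0$ and $\omega$ is constant, or $k\geq1$ and $a_0\in\ker d\cap\ker G_k$. By Lemma \ref{analytic}(i), $a_0$ is smooth and lies in a fixed finite dimensional space. Together with the previous case, this shows that for all $k\leq\nd$ the closed forms in $K^k(\X)$ form a finite dimensional subspace $Z^k$ of $\A$.

In general $d\omega\in Z^{k+1}$, so $\dim K^k(\X)\leq\dim Z^k+\dim Z^{k+1}$, and the forms $da_0$ and $q_{N-1}$ are smooth. For $k=0$ this already gives the smoothness of $a_0$. For $k\geq1$, Corollary \ref{necessary} shows that $G_ka_0$ is smooth, and Lemma \ref{analytic}(i) applies.

Consequently $q_{N-1}=\mc{N}_ka_0$, and $a_0\in\mc{H}^k_L$ by Corollary \ref{necessary}. Conversely, if $a_0\in\mc{H}^k_L$, then $\Phi(a_0)$ satisfies the hypotheses of Lemma \ref{sufficient}(ii), by \eqref{reson}. This gives the exact sequence in (ii). The last assertion of (ii) follows from $\delta_0\mc{N}_k=0$.

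\emph{Sharpness.} Let $1\leq k\leq\nd$ and $u_0\in\Omega^{k-1}(M)$. The form $\omega=d\Phi(u_0)$ is closed and coclosed, with boundary value $du_0$. By Lemma \ref{sufficient}(i), $\bar\nabla^{m_k}\omega=O(|\log x|)$. These forms span an infinite dimensional space. Taking $k=1$ also shows that the harmonic functions $\Phi(u_0)$ satisfy $\bar\nabla^n\Phi(u_0)=O(|\log x|)$. This last step does not use the parity of $n$.
\qed\\

For Theorem \ref{th2} we need two algebraic facts. The first is the Ritt-Raudenbush basis theorem \cite[Ch.~III]{Ko}. Let $\mc{R}$ be the ring of real polynomials in finitely many indeterminates and all their formal partial derivatives with respect to $n$ variables. Then every subset $\mc{F}\subset\mc{R}$ has a finite subset $\mc{F}_0$ such that each element of $\mc{F}$ has a power in the ideal generated by $\mc{F}_0$ and its derivatives. The second fact is elementary.

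\begin{lem}\label{generic}
Let $V$ be a finite dimensional space and $F$ a vector bundle over $M$. Let $\Lambda(y,\xi):V\to F_y$ be linear maps which are polynomial in $\xi\in T^*_yM$, with continuous coefficients, and let $V_0$ be their common kernel. Then $\bigcap_y\ker\Lambda(y,d\varphi(y))=V_0$ for all $\varphi$ in a dense open subset of $C^\infty(M)$.
\end{lem}
\textsl{Proof}: Passing to the quotient, we may assume $V_0=0$. Finitely many points suffice to make the intersection zero, so the condition is open. Choose pairs $(y_i,\xi_i)$ successively so that each one lowers the dimension of the common kernel, until that kernel is zero. By continuity, the $y_i$ can be taken distinct. Let $\varphi_1$ satisfy $d\varphi_1(y_i)=\xi_i$. For any $\varphi$, put $\varphi_t=(1-t)\varphi+t\varphi_1$. Some maximal minor of $\bigoplus_i\Lambda(y_i,d\varphi_t(y_i))$ is a polynomial in $t$ which does not vanish at $t=1$. It is then non-zero for all small $t\neq0$, which proves density.
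\qed\\

\textsl{Proof of Theorem \ref{th2}}: (i) Let $\omega\in K^k(\X)$. It lies in $\A$ and solves \eqref{S1}--\eqref{S3}. Solving this system order by order determines the whole expansion of $\omega$ from that of $h_x$ and from $a_0$, $p_{N+1}$ and $q_{N-1}$, where coefficients of negative index are zero. In any chart of $M$, the components of the coefficients $\omega_{j,l}$ of $x^j(\log x)^l$ are therefore polynomials in the components of
\[h_0,\quad(\det h_0)^{-1},\quad h_n,\quad a_0,\quad p_{N+1},\quad q_{N-1}\]
and their derivatives. By Subsection \ref{expansion}, these polynomials can be chosen to depend only on $n,k,j,l$.

Let $\mc{F}$ be the set of these polynomials with $l\geq1$. Choose $m\geq n$ such that the finite subset $\mc{F}_0$ involves only orders $j\leq m$; this $m$ depends only on $n$ and $k$. If $\omega\in K^k_m(\X)$, the elements of $\mc{F}_0$, evaluated on the data above, vanish identically in the chart. So do their derivatives. Hence a power of each $\omega_{j,l}$ with $l\geq1$ vanishes, componentwise. The expansion of $\omega$ thus has no logarithm, and $\omega$ is smooth. Take for $m(n)$ the maximum over $k$.

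(ii) We saw in the proof of Lemma \ref{sufficient} that $b\in x\A$ and $a\in a_0+x^2\A$. The assertion is then Lemma \ref{firstlog}(i).

(iii) The space $K^k(\X)=K^k_n(\X)$ does not depend on the geodesic compactification. Let $k\geq1$, and apply Lemma \ref{generic} to
\[V=K^k(\X),\qquad \Lambda(y,\xi)\omega=(\Theta\omega-i_{\Ob\xi}a_0)(y).\]
By Lemma \ref{firstlog}, $K^k_{n+1}(\X_\varphi)=V_0$ for $\varphi$ in a dense open set. Since $\Ob$ is invertible on a dense set, $V_0$ is defined by $a_0=0$ and $J(\Ob)b_1=0$.

If $k=\nd$, an element of $V_0$ has $\gamma=b_1$, and this vanishes by nondegeneracy. Hence $V_0=0$ for all $k\geq\nd$, by Lemmas \ref{sufficient}(iii) and \ref{ucp}.

If $k<\nd$, then $V_0=\kl(\Delta_k)$. By Lemma \ref{firstlog}(ii), this space equals $K^k_m(\X_\varphi)$ for $n<m\leq\nu_k$. For $k\geq2$, an element of class $C^{\nu_k+1}$ satisfies $J(\hat{\Ob})\hat\gamma=0$. Then $\hat\gamma=0$, and the form vanishes as before. For $k=1$, apply Lemma \ref{generic} again, with $V=\kl(\Delta_1)$ and
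\[\Lambda(y,\xi)\omega=\big(\Psi\gamma+2(n+1)\Ob(\xi,d\gamma)-n(n+1)\gamma\,\Ob(\xi,\xi)\big)(y).\]
On the common kernel, the term quadratic in $\xi$ gives $\gamma\Ob=0$. So $\gamma=0$ and $\omega=0$. Thus $K^1_{2n+1}(\X_\varphi)=0$ for $\varphi$ in a dense open set. We intersect the finitely many dense open sets obtained in this way.

Finally, for $m\geq n$, a function $u\in K^0(\X)$ is of class $C^m$ on $\X_\varphi$ exactly when $du\in K^1_{m-1}(\X_\varphi)$. Moreover $du\in\kl(\Delta_1)$ exactly when $u|_M$ is locally constant. The statement for $k=0$ therefore follows from the one for $k=1$.
\qed\\

\textsl{Proof of Theorem \ref{th3}}: Use Fermi coordinates for $\bar g$, so that $\rho=\kappa x$. The defining functions form a Baire space in the $C^\infty$ topology. For $1\leq k\leq(n-1)/2$ and $j\geq1$, let $\Sigma_{k,j}$ be the set of $\rho$ for which there is an exact $k$-form $v$ on $M$ with
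\[G_kv=0,\qquad\|v\|_{L^2}=1,\qquad\|v\|_{W^N}\leq j,\]
where $W^N$ is the Sobolev space of order $N\geq1$. By Rellich's theorem, $\Sigma_{k,j}$ is closed.

To see that it has empty interior, put $\rho_t=\rho(1+t\chi x^N)$ for small $t$, with $\chi$ a cut-off equal to $1$ near $M$. This preserves $\kappa_0$. For closed forms, $a_1,\dots,a_N$ involve $S_k$ and $T_k$ only to order $N-2$. So on closed forms
\[Q_k^t=Q_k-(N+1)t\,\kappa_0^{-N-1}.\]
Let $v_t,v_s\in W^N$ be exact, with $\delta_0Q^t_kv_t=0$ and $\delta_0Q^s_kv_s=0$. Then $(Q_k^tv_t,v_s)=(v_t,Q_k^sv_s)=0$. Lemma \ref{analytic}(ii) extends to closed $W^N$ forms by density, and gives $(t-s)(\kappa_0^{-N-1}v_t,v_s)=0$. Since $L^2$ is separable, $\rho_t\in\Sigma_{k,j}$ for at most countably many $t$. The union of the $\Sigma_{k,j}$ is therefore meagre, both among all defining functions and among those with $\kappa_0=1$.

Take $\rho$ outside this union, $k\leq(n-3)/2$ and $\omega\in K^k(\X)$. The exact form $da_0$ lies in $W^{N-2}$, and $G_{k+1}da_0=0$ by Corollary \ref{necessary}. Hence $da_0=0$. It remains to show that $\omega\in\kl(\Delta_k)$ when $[a_0]=0$ in $H^k(M)$.

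For $k=0$ this is Lemma \ref{unique}(i). Let $k\geq1$. Since $d\omega=o(1)$ and $k+1<\nd$, the form $d\omega$ is $L^2$ harmonic. By Lemma \ref{sufficient}(iii), $q\in x^{N-1}\gamma+x^N\A$ with $\delta_0\gamma=0$. As $a_0$ is exact, \eqref{green} gives $\|d\omega\|^2_{L^2}=-(\gamma,a_0)=0$. Corollary \ref{necessary} now gives $G_ka_0=0$, with $a_0\in W^N$ exact. So $a_0=0$, and $\omega\in\kl(\Delta_k)$ by Lemma \ref{unique}(i). This proves the bound on the dimension. Infinite dimensionality for $m<m_k$ follows from the last step of the proof of Theorem \ref{th1}.
\qed

\section{An example with variable curvature at infinity}\label{example}

We show that the space $\mc{H}^k_L$ of Theorem \ref{th1} can depend on the interior of $X$. Let $n\geq4$ be even and $M=\rr^n/\mathbb{Z}^n$. For $i=1,2$, let $\X_i$ be the product of a disc and an $(n-1)$-torus, with the $y_i$-circle of $M$ bounding the disc. Give both manifolds a metric equal near $M$ to
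\[\frac{dx^2+dy^2}{\kappa(y_1)^2x^2},\]
where $\kappa$ is non-constant and $C^\infty$-close to $1$.

For $\kappa=1$, the operator $L_0$ is a non-zero multiple of $(\delta_0d)^{n/2}$. For our $\kappa$ it is therefore still invertible on functions of mean zero. Solve $L_0u=-G_1dy_1$ and set $a_0=dy_1+du$. This form satisfies $da_0=0$ and $G_1a_0=0$, so it is smooth and $L_1a_0=0$.

On either manifold, let $\omega=\Phi(a_0)$ and $\gamma=\mc{N}_1a_0$. The harmonic form $d\omega$ lies in $x\A$. It is in $L^2$, by Lemma \ref{unique} if $n>4$ and by \eqref{norm} if $n=4$. Lemma \ref{sufficient}(iii) and \eqref{green} give, for every $1$-form $\zeta\in a_0+x\A$,
\[\langle d\omega,d\zeta\rangle_{L^2}=-(\gamma,a_0)=-(\gamma,dy_1).\]
In particular $\|d\omega\|_{L^2}^2=-(\gamma,dy_1)$.

On $\X_2$ we can take $\zeta$ closed. Then $d\omega=0$ and $\gamma=0$, so $a_0\in\mc{H}^1_L$.

On $\X_1$, Stokes' formula on the disc shows that $d\omega\neq0$, so $(\gamma,dy_1)\neq0$. Since $\gamma$ is coclosed, it has the same non-zero flux through every torus $\{y_1=c\}$. Hence $\delta_0(\kappa^{-2}\gamma)=-(\kappa^{-2})'\gamma(\pl_{y_1})$ is not identically zero, and $a_0\notin\mc{H}^1_L$.

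\end{document}
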